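\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Optimal-rate rational approximation of multi-scale\\ Feynman integrals across thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An algorithm is given which approximates a multi-loop Feynman integral, at any order in the dimensional regulator, by one rational function of all its invariants and masses. It applies to integrals with a Euclidean region. The same expression serves in every kinematic region and has no real poles. At degree $n$ it is evaluated in $O(n)$ operations, and its error is proved to be $O(e^{-c\sqrt n})$ for any number of loops and scales. This bound holds on the whole kinematic domain with a fixed polynomial weight. It holds without a weight, thresholds included, on every compact semialgebraic set on which the causal limit is uniform. The exponent $\sqrt n$ is shown to be optimal. Expansions of the integrand about fixed points in Feynman-parameter space are shown to converge at most like a power near a curved square-root threshold.
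\end{abstract}

\section{Introduction}

Precision predictions for colliders require multi-loop Feynman integrals at very many phase-space points. Differential equations~\cite{Kotikov,GR} and sector decomposition~\cite{BH} are the main general tools for computing them. The differential equations can be solved along a path to a given point by series expansions~\cite{LSS,Moriello,Hidding}, by auxiliary mass flow~\cite{LMW}, or with Chebyshev polynomials~\cite{AGP,CHESS}. The path or its subdivision is typically adapted to the singularities met on the way.

Borowka, Gehrmann and Hulme~\cite{BGH} proposed to construct instead an approximate formula in the kinematic variables, into which numbers need only be inserted. Their algorithm \textsc{TayInt} expands sector integrands about fixed points in Feynman-parameter space. It needs a separate formula in each region between thresholds, selects contours by sampling, and estimates the error from the last term kept. On a threshold the expansion breaks down.

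Several other approximations over whole kinematic domains have appeared since. General interpolation methods are compared in Ref.~\cite{Breso}. Stieltjes properties give Pad\'e approximants with rigorous bounds~\cite{DHR}, but these converge slowly near the physical cuts~\cite{Stieltjes}. The finite elements of Chen and Zhang~\cite{CZ} converge exponentially if the integrals are analytic around each element. Xu~\cite{Xu} uses weighted values of the integrand at selected Schwinger parameters and finds numerically that they can resolve a threshold. To our knowledge, no method has been shown to converge faster than a power, uniformly up to the Landau singularities, for general multi-scale integrals.

We construct such a method. Its outline is:
\begin{enumerate}
\item Take the differential equations of the integral and its master integrals at one Euclidean point.
\item Rotate that point into the complex domain and join it to the symbolic kinematic point by a straight line.
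\item Cover the line by fixed discs which shrink geometrically towards the physical end, and make a polynomial ansatz on each.
\item Impose the differential equations, and a redundant set of matching conditions, in the least-squares sense.
\end{enumerate}
The result is a ratio of two determinants. An accuracy $\delta$ costs degree $O(\log^2(1/\delta))$ and the same order of arithmetic operations (Theorem~\ref{thm:main}). No rational function can do better in order of degree, and near a curved threshold an expansion about fixed points needs a size growing like a power of $1/\delta$ (Theorem~\ref{thm:lower}).

The rate $e^{-c\sqrt n}$ in one variable goes back to Newman~\cite{Newman}. Rational approximation near curves of singularities is studied in Ref.~\cite{BHH}. Geometric meshes are standard in the $hp$ finite element method~\cite{GB}, and a least-squares principle for master integrals appears in Ref.~\cite{CZ}. Uniform estimates for regular systems restricted to lines were used to count zeros of Abelian integrals in Ref.~\cite{BNY}. The new ingredient here is the redundant matching. The singular points of the differential equation move with the kinematics and can cross any fixed path. The least-squares solution is as accurate as transport along the best of several paths, although it never selects one.

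Section~\ref{sec:alg} describes the algorithm and states the main theorem. Section~\ref{sec:proof} examines the steps and proves it. Section~\ref{sec:app} contains applications and the lower bounds, and Section~\ref{sec:concl} concludes.

\section{The Algorithm}\label{sec:alg}

Consider a scalar $L$-loop integral with $N$ propagators raised to positive integer powers $\nu_j$, in $D=D_0-2\epsilon$ dimensions. With $N_\nu=\sum_j\nu_j$, its Feynman parametrisation can be written as~\cite{LP}
\begin{equation}\label{eq:LP}
G(z;\epsilon)=\frac{(-1)^{N_\nu}\,\Gamma(D/2)}{\Gamma\big((L+1)D/2-N_\nu\big)\prod_j\Gamma(\nu_j)}
\int_{\RR_+^N}\dd^Nx\;x^{\nu-1}\big(\cU(x)+\cF(x;z)\big)^{-D/2}.
\end{equation}
Here $\cU$ and $\cF$ are the Symanzik polynomials, and $z\in\RR^d$ lists the independent invariants and squared masses. We write
\[
\cF(x;z)=\sum_a c_a(z)\,x^a
\]
with non-zero real linear forms $c_a$. After dropping variables on which $\cF$ does not depend, their only common zero is $z=0$.

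We assume that the integral is not scaleless and is regulated by $\epsilon$ alone, in the sense made precise in Section~\ref{sec:system}. Ultraviolet and infrared poles are allowed. We also assume a Euclidean region:
\begin{equation}\label{eq:E}
\text{there is }w\in\RR^d\text{ with }c_a(w)>0\text{ for all }a .
\end{equation}
This holds, for example, if all lines have masses independent of the external invariants. Section~\ref{sec:app} gives examples with massless lines.

Let $g(z)$ be any non-zero coefficient of the Laurent expansion of $G$ in $\epsilon$. It is holomorphic in the tube
\[
T=\{z\in\CC^d:\ \Im c_a(z)<0\text{ for all }a\},
\]
where $\Im\cF<0$ throughout the integration domain. The causal prescription $\cF-\ii0$ defines its physical value as the boundary value from $T$.

\medskip
The first step (S1) is to find a vector $f=(f_1,\dots,f_r)$, holomorphic in $T$ and with $f_1=g$, which obeys an integrable system with regular singularities,
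\begin{equation}\label{eq:system}
\Delta(z)\,\partial_i f=B_i(z)f,\qquad i=1,\dots,d .
\end{equation}
Here $\Delta$ is a polynomial and the $B_i$ are polynomial matrices. Lemma~\ref{lem:system} shows that such a system always exists, and any one will do. In practice one expands the integration-by-parts system of the master integrals in $\epsilon$. No canonical form is needed, and $\Delta$ may have spurious factors. Fix $J\ge1$ with $\deg\Delta\le J$ and $\deg B_i\le J-1$.

The second step (S2) is to choose $w$ in \eqref{eq:E} with $\Delta(-\ii w)\neq0$, which is true for generic $w$, and to compute
\[
f_*=f(-\ii w).
\]
By homogeneity, master integrals at $-\ii w$ follow from their values at the Euclidean point $w$. These $r$ numbers are the only boundary data. The approximation will be valid on the compact polytope
\[
\cZ=\{z\in\RR^d:\ |c_a(z)|\le c_a(w)\text{ for all }a\}.
\]
It contains a positive multiple of every real kinematic point. By scaling $w$ it can be made to contain any given bounded set.

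The third step (S3) restricts the system to the line
\[
\zeta(z,t)=(1-t)z-\ii t w .
\]
We have $\Im c_a(\zeta)=-c_a(z)\Im t-c_a(w)\Re t$. For $z\in\cZ$ the function $y(t)=f(\zeta(z,t))$ is therefore holomorphic in the sector $|\arg t|<\pi/4$. It satisfies
\begin{equation}\label{eq:ode}
q(z,t)\,y'(t)=B(z,t)\,y(t),\qquad y(1)=f_*,
\end{equation}
where $q=\Delta(\zeta)$ and $B=-\sum_i(z_i+\ii w_i)B_i(\zeta)$. Both have degree at most $J$ in $z$ and at most $J$ in $t$. The value $q(z,1)=\Delta(-\ii w)$ is non-zero and independent of $z$. The physical value of the integral is
\begin{equation}\label{eq:limit}
g(z)=\lim_{t\downarrow0}g(\zeta(z,t)).
\end{equation}

The fourth step (S4) sets up the ansatz. Choose integers $K,p\ge1$. For $k=0,\dots,K$ put
\[
t_k=(3/4)^k,\qquad t=t_k(1+u/2),\qquad Y_k(t)=\sum_{l=0}^p a_{k,l}\,u^l,
\]
with unknown $a_{k,l}\in\CC^r$. We call $|u|\le1$ the $k$-th disc. The residual of \eqref{eq:ode} on it is the polynomial
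\[
E_k(u)=q\,\frac{\dd Y_k}{\dd u}-\frac{t_k}{2}\,B\,Y_k ,
\]
and $\|E_k\|^2$ denotes the sum of the squared moduli of its coefficients. Choose $h>0$ so that
\begin{equation}\label{eq:h}
Jh\le\tfrac18,\qquad q(z,t)\ne0\quad\text{for }|t-1|\le2Jh,\ z\in\cZ .
\end{equation}
Such an $h$ follows from $q(z,1)\ne0$ and a bound for $\partial_tq$. Neighbouring polynomials will be matched on the $J+1$ rays from the origin through
\[
\omega_j=1+\ii jh,\qquad j=0,\dots,J.
\]

The fifth step (S5) is to minimise
\begin{equation}\label{eq:Q}
\cQ_z(Y)=|Y_0(1)-f_*|^2+\sum_{k=0}^K\|E_k\|^2
+\sum_{k=1}^K\sum_{j=0}^J\big|Y_k(t_k\omega_j)-Y_{k-1}(t_k\omega_j)\big|^2 .
\end{equation}
The output is the first component of $Y_K(t_K)=a_{K,0}$. Let $H(z)$ be the Hermitian matrix of the quadratic part of $\cQ_z$, with $r\times r$ blocks labelled by pairs $(k,l)$. Then the output is
\begin{equation}\label{eq:R}
R_{K,p}(z)=\Big(\big[H(z)^{-1}\big]_{(K,0),(0,0)}\;f_*\Big)_1 .
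\end{equation}
The steps are collected in Table~\ref{tab:steps}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|}\hline
S1 & derive a regular system \eqref{eq:system}\\\hline
S2 & compute the boundary vector $f_*$\\\hline
S3 & restrict to the line from $-\ii w$ to the symbolic point $z$\\\hline
S4 & make an ansatz of degree $p$ on $K+1$ fixed discs\\\hline
S5 & minimise \eqref{eq:Q} and read off $a_{K,0}$\\\hline
\end{tabular}
\caption{The algorithm. No step depends on the kinematic region.}\label{tab:steps}
\end{table}

The degree of a rational function means the larger of the total degrees of its numerator and denominator.

\begin{theorem}\label{thm:main}
There are constants $A$, $C$ and an integer $\kappa$, depending only on $f$, its system, $w$ and $h$, such that the following holds for all $K\ge1$ and $p\ge\kappa K$.
\begin{enumerate}
\item[(a)] $R_{K,p}$ is a rational function of $z$ of degree at most $2Jr(K+1)(p+1)$, whose denominator is positive on $\RR^d$. Once $q$ and $B$ are evaluated at $z$, it is computed by a fixed sequence of $O((rJ)^3Kp)$ arithmetic operations.
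\item[(b)] For every $z\in\cZ$ with $\Delta(z)\ne0$ the limit \eqref{eq:limit} exists, and
\[
|\Delta(z)|^{A}\,|R_{K,p}(z)-g(z)|\le C\,(3/4)^K .
\]
\item[(c)] Let $S\subset\cZ$ be a compact semialgebraic set on which the limit \eqref{eq:limit} exists uniformly. It may meet, or lie in, the singular locus $\Delta=0$. Then there are $C_S,\alpha>0$, independent of $K$ and $p$, with
\[
\sup_{z\in S}|R_{K,p}(z)-g(z)|\le C_S\,(3/4)^{\alpha K}.
\]
\end{enumerate}
With $p=\kappa K$ this gives, for every large $n$, an approximant of degree at most $n$ and cost $O(n)$ for which the bounds in (b) and (c) are $O(e^{-c\sqrt n})$.
\end{theorem}

A weight is unavoidable in (b), since $g$ may diverge at a Landau singularity. Part (b) gives accuracy $\delta$ at all points with $|\Delta(z)|\ge\delta$ at a cost $O(\log^2(1/\delta))$. Part (c) assumes no rate for the limit. Taking $S$ to be a point, it shows that the approximants converge wherever \eqref{eq:limit} is finite.

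\section{Discourse on the Method}\label{sec:proof}

Below, $A$, $C$ and $c$ denote positive constants which may change from line to line. They never depend on $z\in\cZ$, $K$ or $p$.

\subsection{The differential equations}\label{sec:system}

We first justify S1. Let $P(x)=\sum_ac_ax^a$ have the monomials of $\cU+\cF$, with independent coefficients in the open set
\[
\mathcal C=\bigcup_{|\theta|<\pi/2}\{c:\ \Re(e^{\ii\theta}c_a)>0\text{ for all }a\}.
\]
Neither $P$ nor its truncation to any face of its Newton polytope vanishes for $x>0$. An integral that is not scaleless has a full-dimensional polytope. Write its facet inequalities as $\mu_i\cdot a\ge b_i$, with primitive integer $\mu_i$. By Ref.~\cite[\S2]{BFP}, the integral $M=\int x^{\nu-1}P^{-D/2}\dd^Nx$ converges for an open set of $(\nu,D)$ and continues to an entire function of $(\nu,D)$ times
\[
\prod_i\Gamma(\mu_i\cdot\nu-b_iD/2).
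\]
The continuation is by integration by parts and is holomorphic in $c\in\mathcal C$. We call the integral regulated by $\epsilon$ if none of these Gamma factors is singular identically in $\epsilon$. Then
\[
M=\sum_{j\ge j_0}\epsilon^jM_j(c)
\]
with $M_j$ holomorphic in $\mathcal C$. The affine map $\iota$ sending $z$ to the coefficients of $\cU+\cF$ takes $T$ into $\mathcal C$, as one sees by taking $\theta$ close to $\pi/2$. Hence $g$ is a finite linear combination of the functions $M_j\circ\iota$ and is holomorphic in $T$.

The next lemma is a consequence of the known hypergeometric description of Feynman integrals~\cite{delaCruz,Klausen}.

\begin{lemma}\label{lem:system}
There is a vector $f$, holomorphic in $T$ and with $f_1=g$, which satisfies a regular integrable system \eqref{eq:system}.
\end{lemma}

\begin{proof}
Differentiation under the integral, followed by continuation in $(\nu,D)$, shows that $M$ solves the Gelfand--Kapranov--Zelevinsky (GKZ) system for the matrix with columns $(1,a)$. Its toric equations do not involve $\epsilon$, so they hold for each $M_j$. Its Euler equations give
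\[
\Big(\sum_aa_i\,c_a\partial_{c_a}+\nu_i\Big)M_j=0,\qquad
\Big(\sum_ac_a\partial_{c_a}+\frac{D_0}2\Big)M_j=M_{j-1}.
\]
Let $\cN_j$ be the module generated by $M_{j_0},\dots,M_j$ under differential operators with polynomial coefficients. Then $\cN_j/\cN_{j-1}$ is a quotient of the GKZ module at $\epsilon=0$. That module is regular holonomic, because the matrix has a row of ones~\cite{Hotta}.

Regular holonomic modules are closed under quotients, extensions and inverse images~\cite[Ch.~6]{HTT}. Thus $\cN_j$ and $\iota^*\cN_j$ are regular holonomic. So is the image $\cN$ of $\iota^*\cN_j$ in the holomorphic functions on $T$, and $\cN$ contains $g$ for large $j$. Complete $g$, by elements of $\cN$, to a basis $f_1,\dots,f_r$ of $\CC(z)\otimes\cN$. Off a hypersurface $\Delta=0$, the module $\cN$ is a regular connection with this basis. Clearing denominators gives \eqref{eq:system}.
\end{proof}

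We use two standard properties of regular systems~\cite[Ch.~II]{Deligne}; see also Ref.~\cite{NY}. Put $\Omega=\{z\in\CC^d:\Delta(z)\ne0\}$.
\begin{itemize}
\item[(R1)] On a bounded, simply connected, semialgebraic subset of $\Omega$, any fundamental matrix and its inverse are $O(|\Delta|^{-A})$.
\item[(R2)] Let $\varphi$ be a holomorphic map from a polydisc to $\CC^d$ with $\Delta\circ\varphi\ne0$ off the coordinate hyperplanes. Then the pull-back of any solution is a finite sum of terms $x^b(\log x)^kv(x)$. Here $b$ is a complex multi-index, $k$ is a non-negative integer multi-index, and $v$ is holomorphic on the polydisc.
\end{itemize}
Property (R1) extends to families of paths in the following form.

\begin{lemma}\label{lem:growth}
Let $V$ be a semialgebraic set and $\gamma:V\to\Omega$ a bounded, continuous, semialgebraic map. Suppose that $\Psi$ is, locally on $V$, a fundamental matrix composed with $\gamma$. Then
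\[
\|\Psi\|+\|\Psi^{-1}\|\le C\,|\Delta\circ\gamma|^{-A}.
\]
Likewise $|f|\le C|\Delta|^{-A}$ on bounded subsets of $T\cap\Omega$.
\end{lemma}

\begin{proof}
Triangulate a large closed ball semialgebraically, compatibly with $\Delta=0$. On each open simplex $\sigma\subset\Omega$ fix a fundamental matrix $\Phi_\sigma$. The function $(\Phi_\sigma\circ\gamma)^{-1}\Psi$ is locally constant on $\gamma^{-1}(\sigma)$. This set is semialgebraic, so it has finitely many connected components. Only finitely many constant matrices therefore occur, and (R1) gives the bound. The same argument applies to $\Phi_\sigma^{-1}f$ on $\sigma\cap T$.
\end{proof}

\subsection{Why the matching is redundant}

The zeros of $q(z,\cdot)$ may lie anywhere in the discs. The physical solution is holomorphic there, but other solutions need not be, so errors can be amplified near these zeros. We show that one of the $J+1$ rays always stays clear of them.

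Suppose that $|t|\le2$ and that $t$ has distance at least $\beta\in(0,1]$ from every zero $\tau_i$ of $q(z,\cdot)$. Then $|1-\tau_i|\le|t-\tau_i|+3\le(4/\beta)|t-\tau_i|$, and hence
\begin{equation}\label{eq:qlow}
|q(z,t)|=|q(z,1)|\prod_i\frac{|t-\tau_i|}{|1-\tau_i|}\ge|\Delta(-\ii w)|\,(\beta/4)^J .
\end{equation}

\begin{lemma}\label{lem:stab}
For every $z\in\cZ$ and every choice of polynomials $Y=(Y_0,\dots,Y_K)$,
\[
|Y_K(t_K)-y(t_K)|\le C\,t_K^{-A}\,\cQ_z(Y)^{1/2}.
\]
\end{lemma}

\begin{proof}
\emph{Choice of a path.} Fix $J+1$ distinct radii $\varrho$ in $(1/4,1/2)$. For $\tau\in(0,1]$ define a path $\Gamma_{j,\varrho,\tau}$ as follows. It goes straight from $1$ to $\omega_j$. It then follows the ray towards the origin, through $\tau\omega_j$, until it leaves the disc $|t-\tau|\le\varrho\tau/2$. Finally it goes once round the boundary of that disc. The point $\tau\omega_j$ is inside the disc by \eqref{eq:h}.

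The arguments of the $\omega_j$ differ by at least $h/2$. The open sectors of half-angle $h/4$ about the $J+1$ rays are thus disjoint, and one of them contains no zero of $q$. In the same way, one of $J+1$ disjoint annuli of width $c\tau$ about the circles contains no zero. The first segment has distance at least $Jh$ from the zeros by \eqref{eq:h}. So for each $(z,\tau)$ there is a pair $(j,\varrho)$ for which the whole path has distance at least $c\tau$ from the zeros. Call such a pair admissible. By \eqref{eq:qlow}, $|q|\ge c\tau^J$ on an admissible path.

\emph{Transport along it.} Let $\Psi(t)$ be the fundamental matrix of \eqref{eq:ode} continued along the path, with $\Psi(1)=1$. Fix $(j,\varrho)$ and parametrise the paths by $\theta\in[0,1]$, continuously and semialgebraically in $(\tau,\theta)$. The triples $(z,\tau,\theta)$ for which $(j,\varrho)$ is admissible form a semialgebraic set. Lemma~\ref{lem:growth} applies to it, with $\gamma=\zeta(z,\Gamma_{j,\varrho,\tau}(\theta))$. There are finitely many pairs, so on all admissible paths
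\begin{equation}\label{eq:Psi}
\|\Psi\|+\|\Psi^{-1}\|+|q|^{-1}\le C\tau^{-A}.
\end{equation}

\emph{Propagation of the error.} Take $\tau=t_K$ and an admissible path. Cut it at the points $t_k\omega_j$, $k=1,\dots,K$, into pieces numbered $0,\dots,K$. In the coordinate of the $k$-th disc, the points $t_k\omega_j$ and $t_{k+1}\omega_j$ are
\[
u=2\ii jh\qquad\text{and}\qquad u=-\tfrac12+\tfrac32\ii jh .
\]
So the $k$-th piece lies in $|u|\le3/4$ and has $u$-length less than $5$. On it, $|E_k(u)|\le2\|E_k\|$ by the Cauchy--Schwarz inequality.

Put $v=Y_k-y$ on the $k$-th piece. Then
\[
\frac{\dd}{\dd u}\big(\Psi^{-1}v\big)=\Psi^{-1}E_k/q .
\]
The initial value of $v$ and its jumps at the cuts are among the quantities squared in \eqref{eq:Q}. Integrating and using \eqref{eq:Psi}, we find on the final circle
\begin{align*}
|v|&\le Ct_K^{-A}\Big(|Y_0(1)-f_*|+\sum_{k=0}^K\|E_k\|+\sum_{k=1}^K|Y_k(t_k\omega_j)-Y_{k-1}(t_k\omega_j)|\Big)\\
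&\le Ct_K^{-A}\sqrt{2K+2}\;\cQ_z(Y)^{1/2}.
\end{align*}
The square root is absorbed by increasing $A$. The function $Y_K-y$ is holomorphic inside the circle, so the bound also holds at its centre $t_K$.
\end{proof}

\subsection{The size of the minimum}

\begin{lemma}\label{lem:cons}
For $z\in\cZ$ and $\tau\in(0,1]$,
\begin{equation}\label{eq:ybound}
|y(t)|\le C\tau^{-A}\qquad\text{for }|t-\tau|\le2\tau/3 .
\end{equation}
Moreover $\min_Y\cQ_z(Y)^{1/2}\le C\,t_K^{-A}(4/5)^p$.
\end{lemma}

\begin{proof}
The disc $|t-\tau|\le0.7\tau$ lies in the sector $|\arg t|<\pi/4$. As above, some concentric circle of radius between $2\tau/3$ and $0.7\tau$ has distance at least $c\tau$ from the zeros of $q$. On it $|y|\le C\tau^{-A}$, by \eqref{eq:qlow} and Lemma~\ref{lem:growth}. The maximum principle gives \eqref{eq:ybound}.

Let $Y_k$ be the Taylor polynomial of $y$ of degree $p$ in the $k$-th disc. By \eqref{eq:ybound}, the coefficient of $u^l$ in $y$ is at most $Ct_K^{-A}(3/4)^l$. On $|u|\le1$ the remainder $y-Y_k$ and its $u$-derivative are therefore at most
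\[
Ct_K^{-A}(p+1)(3/4)^p\le C't_K^{-A}(4/5)^p .
\]
This bounds every matching term, up to a constant. It also bounds $\|E_k\|\le\max_{|u|=1}|E_k(u)|$, because $y$ has zero residual and $q$, $B$ are bounded. The first term of \eqref{eq:Q} vanishes. Summing over $k$ and increasing $A$ completes the proof.
\end{proof}

Lemmas~\ref{lem:stab} and~\ref{lem:cons}, applied to a minimiser, bound its error at $t_K$ by $Ct_K^{-A}(4/5)^p$. Choose $\kappa$ with $(4/5)^\kappa\le(3/4)^{A+1}$. Then for $p\ge\kappa K$,
\begin{equation}\label{eq:core}
|R_{K,p}(z)-g(\zeta(z,t_K))|\le C\,t_K\qquad\text{for all }z\in\cZ .
\end{equation}
No kinematic point is excluded from this estimate. The uniqueness of the minimiser is shown next.

\subsection{Degree and cost}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We show that $H(z)$ is positive definite for every real $z$. Suppose that \eqref{eq:Q} vanishes with $f_*$ replaced by $0$. Then each $Y_k$ solves $qY_k'=BY_k$ exactly. Since $Y_0(1)=0$ and $q(z,1)\ne0$, we have $Y_0=0$. If $Y_{k-1}=0$, then $Y_k$ vanishes at the $J+1$ points $t_k\omega_j$. One of them is not a zero of $q$, so $Y_k=0$.

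Thus $\det H>0$ on $\RR^d$, and the normal equations give \eqref{eq:R}. The matrix $H$ has size $r(K+1)(p+1)$, and its entries are polynomials in $z$ of degree at most $2J$. Cramer's rule gives the degree bound.

For the cost, order the unknowns $a_{k,l}$ lexicographically. Attach to position $(k,l)$ a state vector consisting of
\begin{itemize}
\item the preceding $J+1$ coefficients of $Y_k$, padded with zeros;
\item the partial sums $\sum_{l'<l}a_{k,l'}u^{l'}$ at the matching points in the $k$-th disc;
\item the $J+1$ values $Y_{k-1}(t_k\omega_j)$, if $k\ge1$.
\end{itemize}
The state has dimension at most $4r(J+1)$. The next state is a linear function of the present state and $a_{k,l}$. Assign each square in \eqref{eq:Q} to the last unknown it can involve. It is then the squared modulus of an affine function of that unknown and its state.

Now eliminate the unknowns from last to first. At each stage, the minimum of the terms already treated is a quadratic function of the state, and updating it takes $O((rJ)^3)$ operations. The only divisions occur in inverting an $r\times r$ pivot of the block Gaussian elimination of $H$. This pivot is positive definite, so no tests or row exchanges are needed. A forward pass recovers $a_{K,0}$. There are $(K+1)(p+1)$ stages.
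\end{proof}

\subsection{The limit onto real kinematics}

It remains to compare $g(\zeta(z,\tau))$ with $g(z)$, for $\tau=t_K$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
There is $C_1$ with $|q(z,t)-\Delta(z)|\le C_1t$ on $\cZ\times[0,1]$. For $0<t\le\min\{1,|\Delta(z)|/(2C_1)\}$ we have $|q|\ge|\Delta(z)|/2$. Lemma~\ref{lem:growth} and \eqref{eq:ode} then give
\[
|y(t)|\le C|\Delta(z)|^{-A},\qquad |y'(t)|\le C|\Delta(z)|^{-A-1}.
\]
So $y(0)$ exists and obeys the first of these bounds. If $\tau\le|\Delta(z)|/(2C_1)$, integration gives
\begin{equation}\label{eq:b}
|y(\tau)-y(0)|\le C\tau\,|\Delta(z)|^{-A-1}.
\end{equation}
If $\tau>|\Delta(z)|/(2C_1)$, then \eqref{eq:ybound} gives $|y(\tau)|\le C|\Delta(z)|^{-A}$. Since now $1<2C_1\tau/|\Delta(z)|$, the bound \eqref{eq:b} holds again. Combine it with \eqref{eq:core}.
\end{proof}

For part (c) we must exclude a slow approach to the limit, such as $1/|\log t|$, also where several singularities meet.

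\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
On $S\times(0,1]$ put
\[
\Theta(z,t)=g(\zeta(z,t))-g(\zeta(z,t/2)).
\]
This function is continuous and bounded, and it tends to zero uniformly as $t\downarrow0$. We claim that $|\Theta|\le Ct^\alpha$ for some $\alpha\in(0,1]$. Summing over $t=\tau,\tau/2,\dots$ then gives $|g(\zeta(z,\tau))-g(z)|\le C\tau^\alpha$, and \eqref{eq:core} finishes the proof.

The real polynomial $\Pi=t\,|q(z,t)|^2|q(z,t/2)|^2$ has finitely many zeros in $t$ for each $z$. It is enough to prove the claim on the dense set $\Pi\ne0$. A compact semialgebraic set is the image of a compact real analytic manifold under an analytic map. On each component where a given analytic function is not identically zero, a further proper surjective analytic map makes it locally a monomial times a unit~\cite[Thm.~0.1 and \S4]{BM}.

Hence the set $\Pi\ne0$ in $S\times[0,1]$ is covered by finitely many real analytic maps
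\[
\varphi:[-1,1]^m\to S\times[0,1]
\]
with the following properties. Each extends holomorphically to the polydisc of radius $2$, and there $\Pi\circ\varphi$ is a monomial times a nowhere vanishing function. The same is then true of each factor of $\Pi\circ\varphi$. In particular $t\circ\varphi$ is $x^\mu$ times a unit.

Consider one orthant, which after sign changes is $(0,1]^m$. By (R2), applied to both terms of $\Theta$,
\begin{equation}\label{eq:series}
\Theta\circ\varphi=\sum_{b,k}\theta_{b,k}\,x^b(\log x)^k,\qquad\sum_{b,k}|\theta_{b,k}|<\infty .
\end{equation}
Here $k$ is bounded and $b$ runs through finitely many translates of $\mathbb N^m$.

Recall an elementary fact in one variable. A finite combination of distinct terms $x^b\log^kx$ with $\Re b\le0$ is bounded as $x\downarrow0$ only if all terms present have $\Re b=0$ and $k=0$. It tends to zero only if no term is present. Applied one variable at a time, this also shows that the coefficients of a series like \eqref{eq:series} are unique.

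Apply the fact in $x_i$, with the other variables fixed. Since $\Theta$ is bounded, every term present in \eqref{eq:series} has either $\Re b_i>0$, or $\Re b_i=0$ and $k_i=0$. If $\mu_i>0$, then $\Theta\circ\varphi\to0$ as $x_i\downarrow0$, so only $\Re b_i>0$ occurs. The positive values of $\Re b_i$ are bounded below by some $2\alpha_0>0$. Therefore
\[
|\Theta\circ\varphi|\le C\prod_{i:\,\mu_i>0}x_i^{\alpha_0}\le C\,(t\circ\varphi)^{\alpha}
\]
whenever $\alpha\mu_i\le\alpha_0$ for all $i$. There are finitely many maps and orthants, so the claim follows.
\end{proof}

The boundary vector need not be exact. An error $\delta_*$ in $f_*$ changes $\cQ_z^{1/2}$ by at most $\delta_*$. By Lemma~\ref{lem:stab} it adds at most $Ct_K^{-A}\delta_*$ to the bound \eqref{eq:core}. So $O(K)$ digits of $f_*$ suffice.

\section{Application to multi-scale integrals with thresholds}\label{sec:app}

\subsection{Higgs-plus-jet integrals}

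Take any graph, planar or not, with three light-like legs and one leg of virtuality $s+t+u$. Let its internal lines have mass $0$ or $m_t$. The squared momentum crossing a spanning two-forest is $0$, $s$, $t$, $u$ or $s+t+u$. Each $c_a$ is thus a non-negative combination of $-s$, $-t$, $-u$ and $m_t^2$, and \eqref{eq:E} holds at $s=t=u=-1$, $m_t^2=1$.

Theorem~\ref{thm:main} therefore covers the dimensionally regulated integrals of this process at every loop order, with no restriction to polylogarithms. They include the integrals I10, I21, I39 and I246 of Ref.~\cite{BGH}. For each Laurent coefficient, one expression \eqref{eq:R} replaces the separate expansions below, between and above the thresholds.

\subsection{Optimality and comparison with fixed expansion points}

Consider a real affine plane in kinematic space with affine coordinates $(X,Y)$. We say that $g$ has a \emph{square-root threshold} along $X=\psi(Y)$ if
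\begin{equation}\label{eq:thr}
\Im g=\eta(X,Y)\sqrt{X-\psi(Y)}\qquad\text{on }W=\{Y\in I,\ 0<X-\psi(Y)\le X_0\}.
\end{equation}
Here $I$ is a compact interval, $\psi$ is real analytic near $I$, and $\eta$ is real analytic and non-zero near $\overline W$. The threshold is \emph{curved} if $\psi$ is not affine.

A \emph{fixed-node approximant} with $n$ nodes and order $m$ is a function $R=\sum_{a=1}^nR_a$, smooth on $W$, of the following kind. Each $R_a$ is a finite sum of terms $P\,\phi(\ell_a)$. Here $\ell_a$ is a complex affine function, $\phi$ is locally holomorphic, and $P$ is a polynomial of degree at most $m$.

This class contains all polynomials. It also contains the result of Taylor expanding a Feynman integrand to total order $m$ about $n$ kinematics-independent points $x_a$, real or complex, and integrating. In that case $\ell_a=\cF(x_a;z)$, and the $\phi$ are powers times logarithms. So it contains the output of \textsc{TayInt}, for any contours and partitions, when no parameter is integrated exactly. It also contains the node sums of Ref.~\cite[Eq.~(4)]{Xu} for a fixed contour and polynomial numerators.

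\begin{theorem}\label{thm:lower}
Let $g$ have a square-root threshold.
\begin{enumerate}
\item[(a)] For each integer $A\ge0$ there are $c,C>0$ such that every rational function $R$ of degree at most $n$ obeys
\[
\sup_W\,(X-\psi(Y))^A\,|R-g|\ge c\,e^{-C\sqrt n}.
\]
\item[(b)] If the threshold is curved, there is $c>0$ such that every fixed-node approximant with $n$ nodes and order $m$ obeys
\[
\sup_W|R-g|\ge c\,[n(m+1)]^{-5}.
\]
\end{enumerate}
\end{theorem}

Both bounds use only one side of the threshold. They are not avoided by using different formulae above and below it.

\begin{proof}
In each part let $\delta$ be the supremum.

(a) Fix $Y$ and put $\xi=X-\psi(Y)$. On this line $\Im R$ is rational of degree at most $2n$. Since $1/\eta$ is analytic, there is a polynomial $P_n$ of degree $n$ with $|P_n\eta-1|\le Ce^{-cn}$ on $[0,X_0]$. The rational function $\xi^AP_n\Im R$ has degree at most $3n+A$, and it differs from $\xi^{A+1/2}$ by at most $C\delta+Ce^{-cn}$.

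By Stahl's theorem~\cite{Stahl}, the least error of a rational approximation of degree $n$ to $\xi^\beta$ on $[0,1]$, for non-integer $\beta>0$, is asymptotic to $4^{1+\beta}|\sin\pi\beta|\,e^{-2\pi\sqrt{\beta n}}$. This proves the bound for large $n$. It follows for all $n$ by monotonicity.

(b) The idea is that, averaged along a suitable tangent of the threshold, $R$ is almost a polynomial in the transverse variable. Put $M=2n(m+1)$. The function $\Im R$ is a fixed-node approximant with $2n$ nodes, whose affine functions we write as $\ell_a=\alpha_aX+\beta_aY+\gamma_a$.

\emph{Choice of a tangent.} On the middle half of $I$ the values of $\psi'$ fill an interval of positive length. So there is a point $Y_0$ there with
\[
|\psi'(Y_0)+\beta_a/\alpha_a|\ge c/n\qquad\text{whenever }\alpha_a\ne0 .
\]
For small $\rho>0$ and $C_0=1+\sup_I|\psi''|$, introduce the coordinates
\[
v=Y-Y_0,\qquad\xi=X-\psi(Y_0)-\psi'(Y_0)v-C_0\rho^2 .
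\]
Consider the box $0\le\xi\le\Lambda$, $|v|\le\rho$, where $\Lambda\le\rho$. On it $\xi<X-\psi(Y)\le\xi+2C_0\rho^2$, so it lies in $W$. With $\eta_0=\eta(\psi(Y_0),Y_0)$, we obtain there
\begin{equation}\label{eq:flat}
|\Im R-\eta_0\sqrt\xi|\le\delta':=\delta+C\rho .
\end{equation}

\emph{A differential equation for $\Im R$.} The operator $\partial_\xi-s_a\partial_v$ annihilates $\ell_a$ if $s_a=\alpha_a/(\beta_a+\alpha_a\psi'(Y_0))$, with $s_a=0$ when $\alpha_a=0$. Its $(m+1)$-th power annihilates all terms belonging to that node, and $|s_a|\le Cn$. Multiplying these operators gives
\begin{equation}\label{eq:pde}
\sum_{k=0}^M(-1)^k\sigma_k\,\partial_\xi^{M-k}\partial_v^k\,\Im R=0,\qquad\sigma_0=1,\quad|\sigma_k|\le(C_1M^2)^k,
\end{equation}
with $C_1\ge1$ independent of $R$ and $\rho$.

\emph{Averaging.} Let $\chi(v)$ be the convolution of $M$ normalised box functions of width $\rho/M$ with a narrow smooth probability density. It is a probability density supported in $|v|<\rho$, and $\|\chi^{(k)}\|_1\le(2M/\rho)^k$ for $k\le M$. Put
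\[
V_k(\xi)=\int\chi^{(k)}(v)\,\Im R\;\dd v .
\]
Since $\int\chi^{(k)}=0$ for $k\ge1$, the bound \eqref{eq:flat} gives
\[
|V_0-\eta_0\sqrt\xi|\le\delta',\qquad|V_k|\le\delta'(2M/\rho)^k\quad(k\ge1).
\]
Integrating \eqref{eq:pde} against $\chi$ gives $\sum_k\sigma_kV_k^{(M-k)}=0$. Let $\mathcal I$ denote integration in $\xi$ from $0$. Then $P=\sum_k\sigma_k\mathcal I^kV_k$ is a polynomial of degree less than $M$. On $[0,\Lambda]$,
\[
|P-\eta_0\sqrt\xi|\le\delta'\sum_{k\ge0}\frac{(2C_1M^3\Lambda/\rho)^k}{k!}\le3\delta'
\qquad\text{for }\Lambda=\frac{\rho}{2C_1M^3}.
\]

Bernstein~\cite{Bernstein} showed that polynomials of degree $2M$ approximate $|x|$ on $[-1,1]$ no better than $c/M$. Setting $\xi=\Lambda x^2$, we find $3\delta'\ge c\sqrt\Lambda/M$, that is,
\[
\delta+C\rho\ge c\sqrt\rho\,M^{-5/2}.
\]
Take $\rho=c_1M^{-5}$, with $c_1$ so small that $Cc_1\le c\sqrt{c_1}/2$. Then $\delta\ge\tfrac12c\sqrt{c_1}\,M^{-5}$.
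\end{proof}

The two theorems apply together already to the two-mass bubble in $D=4-2\epsilon$. In units $s=1$, its finite part is
\[
g=-\gamma_E-\int_0^1\dd x\,\log(\cF-\ii0),\qquad\cF=xm_1^2+(1-x)m_2^2-x(1-x).
\]
Put $X=1-2(m_1^2+m_2^2)$ and $Y=m_1^2-m_2^2$. The K\"all\'en function is $\lambda=X+Y^2$, and
\[
\cF=\Big(x-\frac{1-Y}2\Big)^2-\frac\lambda4 .
\]
Let $S=\{|Y|\le\frac12,\ |\lambda|\le\frac18\}$, and scale $w$ so that $S\subset\cZ$. On the part of $S$ with $\lambda>0$ both zeros of $\cF$ lie in $(0,1)$, so $\Im g=\pi\sqrt{X+Y^2}$. This is a curved square-root threshold.

For $(z,t)\in S\times[0,1]$ the polynomials $\cF(\,\cdot\,;\zeta(z,t))$ form a compact family which does not contain zero. Their logarithms are therefore bounded in $L^2(0,1)$. By Vitali's convergence theorem $g(\zeta(z,t))$ is continuous on $S\times[0,1]$, so Theorem~\ref{thm:main}(c) applies.

Hence the least degree of a rational function with error $\delta$ on $S$ is $\Theta(\log^2(1/\delta))$, and \eqref{eq:R} attains this order. A fixed-node approximant of the same accuracy needs $n(m+1)\ge c\,\delta^{-1/5}$.

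\section{Conclusion}\label{sec:concl}

Every Laurent coefficient of a dimensionally regulated Feynman integral with a Euclidean region is approximated, in all kinematic regions at once, by the explicit rational functions \eqref{eq:R}. They have no real poles and converge root-exponentially up to the Landau singularities, and on them wherever the causal limit is finite. The numbers of loops and scales affect the constants but not the exponent $\sqrt n$, which is optimal. At a curved square-root threshold the gain in size over expansions about fixed points is exponential.

The result has three limitations. First, the algorithm needs the differential equations and one boundary value. Second, we have not computed the constants in Theorem~\ref{thm:main}, and the operation count refers to exact arithmetic; no implementation or timing is claimed. Third, some on-shell families violate \eqref{eq:E}. For them one may treat the coefficients of $\cF$ as independent variables. Part (c) of the theorem then gives the boundary values, order by order in $\epsilon$, where they exist. It makes no statement about the dimensionally regulated value when the causal limit and the expansion in $\epsilon$ do not commute.

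\end{document}
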